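# Retrieval of Sparsely Coded Sequential Patterns at All Times, and the Correction to the Storage Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network storing a cycle of sparse patterns by the covariance rule is predicted to approach the capacity $1/(2aL)$ very slowly, where $a$ is the activity and $L=\ln(1/a)$. Existing derivations send the number of neurons $N$ to infinity at fixed time, although one pass through the cycle takes at least of order $N$ steps. We prove that the deterministic network obeys the macroscopic retrieval equations at all times, with error $O(\ln L/L)$. We also determine its capacity to the same relative accuracy. The capacity falls short of the limiting law by an explicit fraction asymptotic to $\sqrt{2\ln L/L}$, and no control of the threshold can remove this deficit. Global inhibition and a slightly raised self-control threshold are optimal to this accuracy, while a constant threshold is strictly worse. The results allow random dilution and hold for activities down to $(\ln N)^{12}/N$.

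---

Low activity allows an associative memory to hold many more patterns than it has neurons [1,2]. If a fraction $a$ of the neurons fires in each pattern, mean-field theory gives the covariance rule a capacity asymptotic to $1/(2aL)$, with $L=\ln(1/a)$ [2]. This is also Gardner's optimum over all couplings [3]. The limit, however, is approached slowly [4]. For static patterns, Feng and Brunel [5] estimated the correction from the replica-symmetric equations, and their formula corresponds to a relative deficit of order $\sqrt{\ln L/L}$.

Less is established about the dynamics. Kitano and Aoyagi [6] extended Amari's statistical neurodynamics [7] to sparse sequences. They obtained recursions for the overlap and the activity, compared three activity controls, and observed the slow approach numerically. Generating functional methods support recursions of this type [8–10], but they are not rigorous and take $N\to\infty$ before $t\to\infty$. Rigorous work has concentrated on static patterns. It gives unmatched lower bounds at extensive load [11,12], and error-free stability or one-step correction for extremely sparse patterns [13,14]. We know of no published proof that the network of [6] recalls its whole cycle near the predicted capacity.

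In this paper we give such a proof, together with a matching upper bound. Let $c$ be the fraction of connected synapses, $Q$ the standard Gaussian upper tail and $\Phi=1-Q$. We find

$$
\alpha_c=\frac{c}{2aL}\Big[1-\Delta_p+O\Big(\frac{\ln L}{L}\Big)\Big],\qquad
\Delta_p=\min_{u\ge0}\Big\{p\,Q(u)+u\sqrt{2/L}\Big\}.\tag{1}
$$

Here $p=1$ for the best activity control and $p=2$ for the best constant threshold. Like [11,12], we use estimates that are uniform over states near a pattern. We also condition on earlier iterates, in the spirit of Bolthausen [15]. The additional ingredient is an inequality joining two consecutive steps, which prevents wrongly firing neurons from accumulating.

The network has $N$ binary neurons and stores $P=\alpha N$ patterns $\xi^\mu$, indexed modulo $P$. Their entries are independent and equal to 1 with probability $a$, and we write $\bar\xi=\xi-a$. Each $j\ne i$ belongs to the input set $I_i$ independently with probability $c$. The couplings and the synchronous dynamics are

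$$
J_{ij}=\frac{1_{j\in I_i}}{c\,a(1-a)N}\sum_\mu\bar\xi_i^{\mu+1}\bar\xi_j^\mu,\qquad
S_i(t+1)=1\iff\sum_jJ_{ij}S_j(t)>\theta(t).\tag{2}
$$

An activity control is a rule for choosing $\theta(t)$. We identify binary vectors with sets of neurons, and call $(\xi_i^\mu)_\mu$ the *row* of neuron $i$. With $n=aN$, the order parameters are

$$m(t)=|S(t)\cap\xi^t|/n,\qquad x(t)=|S(t)|/n .$$

The overlap of [6] equals $m(t)+O(ax(t))$. We call $S(t)$ *close* if $|S(t)\triangle\xi^t|\le n/4$. The sequence is *recalled* if $S(t)$ is close for every $t\ge1$.

Put

$$\sigma^2=a\alpha/c,\qquad\kappa=2L\sigma^2,\qquad\ell=\ln L/L .$$

Fix $c\in(0,1]$ and $0<\kappa_0<1<\kappa_1$. Throughout, $\kappa\in[\kappa_0,\kappa_1]$, $a$ is below a sufficiently small constant, and $n\ge(\ln N)^{12}$. Thus $a$ may be fixed or may decrease with $N$. Implicit constants depend only on $c,\kappa_0,\kappa_1$, and "with high probability" means with probability $1-O(1/N)$. The minimizer in (1) satisfies

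$$u_p^2=\ln\frac{p^2L}{4\pi},\qquad Q(u_p)\asymp(L\ln L)^{-1/2},\qquad\Delta_p\asymp\sqrt\ell .$$

The potential produced by a set $B$ separates into signal and crosstalk:

$$
h_i(B)=\sum_\mu\bar\xi_i^{\mu+1}v_i^\mu(B)=\bar\xi_i^{t+1}v_i^t(B)+z_i^t(B),\qquad
v_i^\mu(B)=\frac{1}{c(1-a)n}\sum_{j\in B\cap I_i}\bar\xi_j^\mu .\tag{3}
$$

These expressions extend linearly to signed combinations of sets. We first record the properties of the patterns that we need. Call $i$ *ordinary for $B$* if $\big||B\cap I_i|-c|B|\big|\le nL^{-3}$.

**Lemma 1.** *With high probability the following event $\mathcal G$ occurs.*

*(a) $\big||\xi^\mu|-n\big|\le nL^{-3}$ and $|\xi^\mu\cap\xi^\nu|\le nL^{-10}$ for all $\mu\neq\nu$.*

*(b) For every $B$ with $|B|\le4n$, the sum $\sum_\mu(\sum_{j\in B}\bar\xi_j^\mu)^2$ is within $PanL^{-3}$ of $Pa(1-a)|B|$.*

*(c) For every such $B$, at most $nL^{-3}$ neurons are not ordinary for $B$.*

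*Proof.* Part (a) follows from Chernoff's bound, since $nL^{-10}\ge(\ln N)^2$ and $P\le N^2$. For the other parts, note that there are at most $e^{4nL}$ sets $B$.

Let $Z=(\sum_{j\in B}\bar\xi_j^\mu)^2$. Then $\mathbb EZ\le4an$, and Hoeffding's inequality gives $\Pr(Z\ge s)\le2e^{-s/2n}$. With $\tau=\sqrt a/n$, splitting at $Z=8nL$ gives $\mathbb E[Z^2e^{\tau Z}]=O(aLn^2)$. Hence $\ln\mathbb Ee^{\pm\tau(Z-\mathbb EZ)}=O(a^2L)$. So (b) fails for a given $B$ with probability at most $2\exp(-Pa^{3/2}L^{-3}/2)$. This suffices because $Pa^{3/2}L^{-3}\asymp na^{-1/2}L^{-4}\gg nL$.

In (c), the neurons fail independently, each with probability at most $2e^{-nL^{-6}/4}$. More than $nL^{-3}$ failures therefore have probability at most $\exp(-n^2L^{-9}/8)$, which again suffices. ∎

For $|B|,|B'|\le2n$, polarization of (b) gives

$$
a(1-a)\sum_\mu v_i^\mu(B)v_i^\mu(B')=\sigma^2\Big[\frac{|B\cap B'\cap I_i|}{cn}+O(L^{-3})\Big].\tag{4}
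$$

We always have $v_i^\mu(B)=O(|B\cap\xi^\mu|/n+a)$. Call $\mu$ *large for $B$* if $|B\cap\xi^\mu|\ge nL^{-4}$. By (a) and inclusion–exclusion, at most $4L^4$ indices are large for $B$. If $|S|\le2n$, then

$$
h_i(S)=\xi_i^{t+1}\,|S\cap\xi^t|/n+z_i^t(S)+O(L^{-3}),\tag{5}
$$

provided that $i\notin\xi^{t+1}$ or $i$ is ordinary for $S\cap\xi^t$.

Call a set $U$ *regular* if (b) holds for its subsets and $|U\cap\xi^\mu\cap\xi^\nu|\le nL^{-10}$ for $\mu\ne\nu$. Regularity depends only on the rows of $U$, and it implies these consequences for subsets of $U$.

Next we estimate the crosstalk. Put

$$K=\lceil\log_2L\rceil,\qquad W_t=\xi^{t-K-1}\cup\dots\cup\xi^t,\qquad V_t=W_t\cup\xi^{t-K-2}.$$

Fix $t$, and call the indices $t-K-2,\dots,t+1$ the *window*. Let $\zeta_i(B)$ be the part of the sum (3) in which $\mu+1$ is outside the window. On $\mathcal G$,

$$
\begin{aligned}
z_i^s(B)&=\zeta_i(B)+O(KL^{-10})&&\text{for }B\subset\xi^s,\ s\in\{t-1,t\},\\
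z_i^t(Y)&=\zeta_i(Y)+O(\ell)&&\text{for }|Y|\le\ell n .
\end{aligned}\tag{6}
$$

The second line holds because the window patterns are nearly disjoint.

**Lemma 2.** *Let $W$ be $W_t$ or $\emptyset$. Condition on the connections, the window patterns and the rows of $W$. Take at most five triples $(A_j,B_j,\lambda_j)$ determined by these data, with $A_j\cap W=\emptyset$, $|A_j|,|B_j|\le2n$ and $|\lambda_j|\le L\ln L$. Let $\mathcal G'$ be the event that $\mathcal G$ occurs and $|B_j\cap\xi^\mu|\le\ell n$ for all $j$ and all $\mu\notin\{t-1,t\}$. Then for $\Lambda\ge0$, the probability that $\mathcal G'$ occurs and*

$$
\sum_j\lambda_j\sum_{i\in A_j}\zeta_i(B_j)>\frac{\sigma^2}{2n}\sum_{j,k}\lambda_j\lambda_k|A_j\cap A_k||B_j\cap B_k|+\Lambda+2nL^{-3/2}\tag{7}
$$

*is at most $\exp(-\Lambda-nL^{-3/2})$.*

*Proof.* The left side is $\sum_\mu\sum_i\bar\xi_i^{\mu+1}s_i^\mu$, where $s_i^\mu=\sum_j\lambda_j1_{i\in A_j}v_i^\mu(B_j)$. Reveal $\xi^{t+2},\xi^{t+3},\dots$ in cyclic order. Each $s_i^\mu$ is known before $\xi^{\mu+1}$ is revealed. Therefore

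$$\exp\sum_{\mu,i}\big[\bar\xi_i^{\mu+1}s_i^\mu-\psi(s_i^\mu)\big]$$

has mean one, where $\psi(s)=\ln\mathbb Ee^{s\bar\xi}\le\frac12as^2e^{|s|}$.

We bound $\sum\psi$ on $\mathcal G'$. The indices that are large for some $B_j$ number at most $20L^4$ and have $s_i^\mu=O(\ln^2L)$. They contribute at most $\sqrt a$ per neuron. All other indices have $s_i^\mu=O(L^{-3}\ln L)$.

By (4), a neuron that is ordinary for every $B_j\cap B_k$ contributes at most its share of the quadratic form in (7), plus $O(L^{-2}\ln^3L)$. The remaining $O(nL^{-3})$ neurons contribute $O(L\ln^2L)$ each. The total error is below $nL^{-3/2}$, and Markov's inequality completes the proof. ∎

A union bound over all states near $\xi^t$ would be too costly, since naming one wrongly firing neuron takes entropy about $L$. We instead compare the orbit with reference states that depend on only a few recent patterns. Given *margins* $\gamma_s\in(L^{-2}\mathbb Z\cap[0,2])\cup\{\infty\}$, define

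$$
R_0(t)=\xi^t,\qquad R_{k+1}(t+1)=\{i\in\xi^{t+1}:z_i^t(R_k(t))>-\gamma_t\}.
$$

For $k\le K$, the sets $R_k(t-1)$ and $R_k(t)$ are determined by the margins and the data of Lemma 2 with $W=W_t$. With $\lambda=2L/\sqrt\kappa$ and $r_t=|R_K(t)|/n$, put

$$
\rho_t(A)=\frac1n\sum_{i\in A}\big[L(1+r_t)-\lambda z_i^t(R_K(t))\big].
$$

This quantity replaces the entropy of $A$. It is small when the reference potentials on $A$ are already near the firing level.

Let $u\in\{u_1,u_2\}$ and $q=Q(u)$. For a constant $D\ge1$ chosen below, set

$$d=D\ell,\qquad d_0=q+2d,\qquad d_k=\max(d,2^{-k}d_0).$$

Then $d_{K-1}=d_K=d$. For small $a$ we have $d_0/\sigma=O(1/u)$, and $e^{-u^2/2}\asymp\sigma$. So for $1/2\le r\le1+L^{-3}$, the density of $N(0,\sigma^2r)$ on $(-\infty,-\sigma u+d_0]$ is bounded by a constant $C_0\ge1$ independent of $D$. Put $b=1/(16C_0)$.

A *perturbation of size $\delta$* is a vector $w=1_{F^+}-1_{F^-}+1_Y$ such that

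- $F^\pm$ are disjoint subsets of $\xi^t$ with $|F^+|+|F^-|\le\delta n$;
- $Y\cap\xi^t=\emptyset$ and $|Y|\le\ell n$.

For such a $w$ we write $\rho_-=\rho_{t-1}(Y\setminus V_t)$.

**Lemma 3.** *There is $C_1\ge1$, independent of $D$, such that with high probability the following hold for all $t$, all margins, all $\delta\in\{d_0,\dots,d_K\}$ and all perturbations $w$ of size $\delta$.*

*(i) If $\delta=d$, $A\cap V_{t+1}=\emptyset$ and $|A|\le\ell n$, then*
$$\frac{3\lambda}n\sum_{i\in A}z_i^t(w)\le\rho_-+\rho_t(A)+C_1d\ln L .$$

*(ii) If $A\subset\xi^{t+1}\setminus V_t$, $|A|\le\delta n$ and $\lambda'=\pm b/(2\sigma^2)$, then*
$$\frac{\lambda'}n\sum_{i\in A}z_i^t(w)\le\lambda'^2\sigma^2\delta\frac{|A|}n+\rho_-+C_1\delta\ln L .$$

*(iii) If $A\subset V_{t+1}$ and $|A|=\lceil\ell n/4\rceil$, both $\sum_Az_i^t(\xi^t)$ and $\sum_Az_i^t(w)$ are below $\sqrt\kappa|A|/4$.*

*(iv) If $|Y|\le nL^{-2}$, then $\rho_-\le C_1d\ln L$.*

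*(v) If $k\le K$ and $r=|R_k(t)|/n\ge1/2$, then for every real $\gamma$,*
$$\#\{i\in\xi^{t+1}:z_i^t(R_k(t))\le-\gamma\}=n\big[Q(\gamma/(\sigma\sqrt r))+O(L^{-2})\big].$$

*Proof.* For (i)–(iv), fix $t$, the relevant margins and the sizes of the sets. Apply Lemma 2 with $\Lambda$ equal to the logarithm of the number of choices of the sets. The items just fixed take only $e^{O(\ln^2N)}$ values, which the factor $e^{-nL^{-3/2}}$ absorbs.

Write $Y'=Y\setminus V_t$. The set $Y'$ contributes $L|Y'|+O(n\ell\ln L)$ to $\Lambda$, and likewise $A$ in (i). The sets $F^\pm$, $Y\cap V_t$, and $A$ in (ii) lie in known sets of size $O(Kn)$, so they contribute $O(n\delta\ln L)$.

(i) Take $W=W_t$ and the triples

$$(Y',R_K(t-1),\lambda),\quad(A,R_K(t),\lambda),\quad(A,F^\pm,\pm3\lambda),\quad(A,Y,3\lambda).$$

Since $\lambda^2\sigma^2/2=L$, the first two diagonal terms of (7) are $Lr_{t-1}|Y'|$ and $Lr_t|A|$. Together with the entropies $L|Y'|$ and $L|A|$ and the first two terms on the left, they give $n\rho_-+n\rho_t(A)$. Every other term of the quadratic form has $|A_j\cap A_k|\le\ell n$ and $|B_j\cap B_k|\le dn$, so it is $O(nL\ell d)=O(nd\ln L)$. Passing from $\zeta$ to $z$ by (6) costs $O(nL\ell^2)$.

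(ii) Take $W=W_t$ and the triples

$$(Y',R_K(t-1),\lambda),\quad(A,F^\pm,\pm\lambda'),\quad(A,Y,\lambda').$$

The first gives $n\rho_-$ as before. The others contribute at most $\frac12\lambda'^2\sigma^2(\delta+\ell)|A|$, and $\ell\le\delta$. Cross terms are $O(nL\ell^2)$, and (6) costs $O(nL\ell\delta)$.

(iii) Take $W=\emptyset$. The entropy of $A$ is $O(|A|\ln L)$. For the first sum use $(A,\xi^t,\lambda/4)$. A violation would make the left side of (7) exceed the quadratic form by $(1-o(1))L|A|/16$, which dominates the entropy and the error term.

For the second sum use the three sets of $w$ with coefficients $\pm L\ln L$. A violation would make the left side at least of order $n\ln^2L$. The quadratic form is $o(n)$ and the total entropy is $O(n\ln L)$.

(iv) The single triple $(Y',R_K(t-1),-\lambda)$ with $W=W_t$ gives $\rho_-\le O(1/L)$.

(v) Condition as in Lemma 2 with $W=W_t$ regular. Discard the $O(nL^{-3})$ neurons of $\xi^{t+1}$ that lie in $W_t$ or are not ordinary for $R_k(t)$. For the others, the variables $\zeta_i(R_k(t))$ are independent. Each is a sum of independent terms of size $O(L^{-10})$, with variance $\sigma^2(r+O(L^{-3}))$ by (4). The Berry–Esseen theorem gives its distribution function to within $O(L^{-3})$. Hoeffding's inequality at $\lceil L^2\rceil$ equally spaced quantiles, together with (6), proves (v) with failure probability $e^{-\Omega(nL^{-4})}$. ∎

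We now fix

$$D=65C_1/b^2,\qquad H=8C_1D+2\sqrt{\kappa_1},\qquad\eta=H\ell ,$$

and obtain the dynamical equations.

**Theorem 1.** *With high probability the following holds for every initial state with $|S(0)\triangle\xi^0|\le nL^{-2}$, and likewise from every other point of the cycle. Suppose the control satisfies*

$$
\sqrt{\kappa x(t)}+\eta\le\theta(t)\le x(t)-\sigma u-\eta\qquad\text{whenever }1-q-\eta\le x(t)\le1+\eta .\tag{8}
$$

*Then for every $t\ge0$ we have $|\xi^t\setminus S(t)|\le d_0n$, $|S(t)\setminus\xi^t|\le\ell n$, and*

$$
m(t+1)=\Phi\Big(\frac{m(t)-\theta(t)}{\sigma\sqrt{x(t)}}\Big)+O(\ell),\qquad x(t+1)=m(t+1)+O(\ell).\tag{9}
$$

*Proof.* Condition (8) forces $\kappa<1$. Put $\gamma_s=\infty$ for $s<0$. For $s\ge0$, let $\gamma_s$ be $m(s)-\theta(s)$ rounded down to $L^{-2}\mathbb Z$. With $Y(t)=S(t)\setminus\xi^t$, we prove by induction that

$$
\begin{gathered}
|(S(t)\cap\xi^t)\triangle R_k(t)|\le d_kn\quad(0\le k\le K),\\
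|Y(t)|\le\ell n,\qquad\rho_{t-1}(Y(t)\setminus V_t)\le C_1d\ln L .
\end{gathered}\tag{10}
$$

At $t=0$ every $R_k(0)$ equals $\xi^0$, so (10) follows from (iv). Assume it at time $t$. Then (8) applies, and $\sigma u+\eta/2\le\gamma_t\le2$.

*Neurons that should fire.* Fix $k<K$, and put $\delta=d_k$ and $w=1_{S(t)}-1_{R_k(t)}$. At most $\delta n/8$ neurons of $\xi^{t+1}\setminus V_t$ have $|z_i^t(w)|\ge b\delta$. Otherwise $\lceil\delta n/16\rceil$ of them would share a sign, and (ii) would give $b^2L\delta^2/32\le2C_1\delta\ln L$. This contradicts $\delta\ge D\ell$.

For $i\in\xi^{t+1}$ ordinary for $S(t)\cap\xi^t$, equation (5) reads

$$h_i(S(t))-\theta(t)=\gamma_t+z_i^t(R_k(t))+z_i^t(w)+O(L^{-2}).$$

If $|z_i^t(w)|<b\delta$, the sets $S(t+1)$ and $R_{k+1}(t+1)$ can disagree at $i$ only when $|\gamma_t+z_i^t(R_k(t))|\le2b\delta$. By (v) and the choice of $b$, this band holds at most $(\delta/4+O(L^{-2}))n$ neurons. Including the neurons that are not ordinary or lie in $V_t$, there are at most $\delta n/2\le d_{k+1}n$ disagreements in $\xi^{t+1}$.

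Taking $k=K-1$ and using (v) again, we obtain

$$\Big|\,|\xi^{t+1}\setminus S(t+1)|/n-Q\big(\gamma_t/(\sigma\sqrt r)\big)\Big|\le d,\qquad r=|R_{K-1}(t)|/n=x(t)+O(d).$$

The $Q$ term is at most $q$, which proves the case $k=0$ of (10). It is Lipschitz in $\gamma_t$ and $r$ in the present range, which proves the first equation of (9).

*Neurons that should rest.* Fewer than $\ell n/4$ neurons of $Y(t+1)$ lie in $V_{t+1}$. Otherwise (iii), with $w=1_{S(t)}-1_{\xi^t}$, would give a set of firing neurons with mean potential below $\sqrt\kappa/2+O(L^{-3})<\theta(t)$.

Let $A$ be a largest subset of $Y(t+1)\setminus V_{t+1}$ with $|A|\le\ell n$, and put $w=1_{S(t)}-1_{R_K(t)}$. We have $x(t)\ge r_t-d$ and $\sqrt{r_t}=(1+r_t)/2-o(\ell)$. Hence, by (5) and (8), every $i\in A$ satisfies

$$z_i^t(R_K(t))+z_i^t(w)\ge\sqrt\kappa\,(1+r_t)/2+\eta/2 .$$

Summing over $A$ gives $\frac\lambda n\sum_Az_i^t(w)\ge\rho_t(A)+\lambda\eta|A|/(2n)$. Inserting this in (i), we find

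$$2\rho_t(A)+\frac{3\lambda\eta|A|}{2n}\le2C_1d\ln L .$$

In particular $\rho_t(A)\le C_1d\ln L$. On the other hand, (i) with $w=0$ gives $\rho_t(A)\ge-C_1d\ln L$. Since $\lambda\ge2L$, it follows that

$$|A|/n\le\frac{4C_1D}{3H}\,\ell\le\ell/2 .$$

Thus $A$ is all of $Y(t+1)\setminus V_{t+1}$. This proves (10) at time $t+1$, and the second equation of (9). ∎

For $c=1$, the first equation of (9) is the overlap recursion of [6], up to terms polynomially small in $a$. Near capacity $1-m$ has order $(L\ln L)^{-1/2}$, so the error in (9) is much smaller than the retrieval error it describes.

We turn to activity control. Global inhibition of strength $g$ amounts to $\theta(t)=gx(t)$. The self-control threshold of Dominguez and Bollé [16], in the form used in [6], is $\theta(t)=\sqrt{\kappa x(t)}$. To compare these with all other controls, we need a lower bound on the errors.

We use a theorem of Feller [17]. Let $X$ be a sum of independent centred variables, each bounded by $\epsilon\sqrt{\operatorname{Var}X}$. Then for $y\ge0$ with $\epsilon(1+y)$ sufficiently small,

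$$\Pr\big(X\ge y\sqrt{\operatorname{Var}X}\big)=Q(y)\exp O\big(\epsilon(1+y)^3\big).\tag{11}$$

**Lemma 4.** *Let $\kappa\ge0.9$ and $S(0)=\xi^0$, and fix numbers $\theta(0),\dots,\theta(t)$ with $t<L$. On $\mathcal G$, apart from an event of probability $e^{-\Omega(nL^{-4})}$, closeness of $S(0),\dots,S(t+1)$ implies*

$$
\theta(t)\ge\sqrt{\kappa x(t)}-\eta,\qquad1-m(t+1)\ge Q\Big(\frac{m(t)-\theta(t)}{\sigma\sqrt{x(t)}}\Big)-O(L^{-2}).\tag{12}
$$

*Proof.* Fix connections satisfying Lemma 1(c). By induction, assume the first inequality at all times $s<t$. Reveal $S(0),\dots,S(t)$ and the rows of their union $U$. We may assume that $U$ is regular and that, for $s\le t$,

$$m(s)\ge0.74,\qquad x(s)\le1.26,\qquad|S(s)\setminus\xi^s|\le n/4 .$$

These conditions depend only on the revealed data, and they follow from closeness on $\mathcal G$.

The history constrains a row $i\notin U$ only through the event

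$$\mathcal N_i=\{\xi_i^0=0,\ \ h_i(S(s))\le\theta(s)\text{ for all }s<t\},$$

which involves no other hidden row. The hidden rows therefore remain independent. Moreover, the conditional probability of any event for row $i$ is at least the probability, for a fresh row, of its intersection with $\mathcal N_i$. We keep the $N(1-O(aL))$ hidden neurons that are ordinary for all the sets $S(s)$, $S(s)\cap S(t)$ and $S(s)\cap\xi^t$.

Let $\mathcal M$ consist of $-1$ and all indices large for some $S(s)$. Then $t\in\mathcal M$ and $|\mathcal M|\le L^6$. Define two events for a fresh row:

- $\mathcal E_0$: $\xi_i^{\mu+1}=0$ for all $\mu\in\mathcal M$. Its probability is $1-O(aL^6)$.
- $\mathcal E_1$: the same, except that $\xi_i^{t+1}=1$. Its probability is $a(1-O(aL^6))$.

Both are independent of the sums $Z_s=\sum_{\mu\notin\mathcal M}\bar\xi_i^{\mu+1}v_i^\mu(S(s))$. The summands are $O(L^{-4})$, so (11) applies with $\epsilon=O(L^{-7/2})$. By (4), $\operatorname{Var}Z_s=\sigma^2(x(s)+O(L^{-3}))$. For $s<t$ we have $|S(s)\cap S(t)|\le n/2+nL^{-10}$, so the correlation of $Z_s$ and $Z_t$ lies between $-o(1)$ and $0.7$.

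Suppose that $\theta(t)<\sqrt{\kappa x(t)}-\eta$. On $\mathcal E_0$ we have $h_i(S(s))=Z_s+O(aL^6)$, so $i$ fires wrongly if $Z_t\ge\sqrt{\kappa x(t)}-\eta/2$. By (11), this has probability of order

$$a\,L^{H/\sqrt{\kappa x(t)}-1/2}\gg a .$$

If $\mathcal N_i$ also fails, then for some $s<t$ the standardized variables $Z_s$ and $Z_t$ both exceed $(1-o(1))\sqrt{2L}$. Their sum has variance at most $3.4$, so by (11) this has total probability at most $La^{1.1}=o(a)$. Chernoff's bound now gives more than $n$ wrongly firing neurons, except with probability $e^{-\Omega(n)}$. Then $S(t+1)$ is not close.

On $\mathcal E_1$ we have $h_i(S(t))=m(t)+Z_t+O(L^{-3})$, and $h_i(S(s))\le Z_s+0.26$ for $s<t$. The earlier thresholds exceed $0.8$, so given $\mathcal E_1$ the event $\mathcal N_i$ fails with probability $e^{-\Omega(L)}$. By the Berry–Esseen theorem, each kept neuron lies in $\xi^{t+1}\setminus S(t+1)$ with probability at least $a$ times the right side of the second inequality in (12). Chernoff's bound and Lemma 1(a) finish the proof. ∎

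**Theorem 2.** *There is a constant $C$ such that, with high probability, the following hold for $S(0)=\xi^0$.*

*(a) If $\kappa\le1-\Delta_1-C\ell$, the sequence is recalled under either of the controls*

$$\theta(t)=(\sqrt\kappa+2\eta)\sqrt{x(t)},\qquad\qquad\theta(t)=gx(t),\quad g=\frac{\sqrt\kappa+2\eta}{\sqrt{1-Q(u_1)-\eta}}.$$

*(b) If $\kappa\ge1-\Delta_1+C\ell$, no sequence of thresholds keeps $S(t)$ close for all $t\le L$, even if it is chosen with knowledge of the patterns and connections.*

*(c) For constant thresholds, (a) and (b) hold with $\Delta_2$ in place of $\Delta_1$. In (a) one may take $\theta=\sqrt\kappa+2\eta$.*

*Proof.* For recall we verify (8), taking $C\ge12H$. Put $x_*=1-q-\eta$. We use $\sqrt\kappa\le(1+\kappa)/2$ and $2\sigma u\le u\sqrt{2/L}$.

In (a), take $u=u_1$. Since $\sqrt{x_*}\ge1-q/2-\eta$, we have $\sqrt{x_*}-\sqrt\kappa-2\eta\ge\sigma u+3\eta$. As $q\sigma u=o(\ell)$, it follows that

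$$x_*-(\sqrt\kappa+2\eta)\sqrt{x_*}\ge\sigma u+\eta .$$

The two controls agree at $x_*$, and $x-\theta$ increases with $x\ge x_*$ for both. This gives the upper bound in (8). The lower bound holds because both controls are at least $(\sqrt\kappa+2\eta)\sqrt x$.

In (c), take $u=u_2$. Then $1-\sqrt\kappa\ge q+\sigma u+6\eta$, which gives (8) for $\theta=\sqrt\kappa+2\eta$.

For failure, note that every potential is a fixed multiple of $n_1-an_2+a^2n_3$, with integers $0\le n_j\le2NP$. The potentials thus lie in a deterministic set of at most $N^{10}$ values. Rounding each threshold down to this set, or to $-\infty$, leaves the orbit unchanged. There are $N^{O(L)}$ rounded sequences, so with high probability Lemma 4 holds for all of them.

Suppose that the orbit stays close. Write $m=m(t)$, $x=x(t)$ and $y=(m-\theta(t))/(\sigma\sqrt x)$. We claim that

$$Q(y)\ge1-m+2\eta .\tag{13}$$

This is clear for $y\le0$, because $m\ge0.74$. For $y>0$, the first inequality of (12) and $x\ge m$ give

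$$0<\sigma y\le\sqrt m-\sqrt\kappa+2\eta .$$

Since $\kappa\ge1-\Delta_2$, the quantities $1-\kappa$, $1-m$ and $\sigma y$ are all $O(\sqrt\ell)$. Expanding the square roots gives

$$y\sqrt{2/L}=2\sigma y/\sqrt\kappa\le(1-\kappa)-(1-m)+O(\ell).$$

Combined with $Q(y)\ge\Delta_1-y\sqrt{2/L}$, this proves (13) in case (b) when $C$ is large.

For a constant threshold, (12) at time zero gives $\theta\ge\sqrt\kappa-2\eta$. Hence $\sigma y\le m-\sqrt\kappa+O(\ell)$, and

$$y\sqrt{2/L}\le(1-\kappa)-2(1-m)+O(\ell).$$

Now (13) follows from $2Q(y)\ge\Delta_2-y\sqrt{2/L}$.

By (12) and (13), $m(t)$ decreases by at least $\eta$ at every step. It falls below $0.74$ before time $L$, a contradiction. ∎

Theorem 2 is the precise meaning of (1). Although the three capacities agree to leading order, the basins do not. Fix $0<m_0\le1$ and $m_0\le x_0\le3/2$. Form a cue by switching on each neuron independently, with probability $m_0$ inside $\xi^0$ and $a(x_0-m_0)/(1-a)$ outside.

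**Theorem 3.** *Fix $\kappa<1$ and a control $\theta(t)=f(x(t))$, with $f$ continuous and $\sqrt\kappa<f(1)<1$. Let $a$ be sufficiently small, depending also on $\kappa,f,m_0,x_0$. If*

$$\sqrt{\kappa x_0}<f(x_0)<m_0,$$

*the sequence is recalled with high probability. If either inequality is strictly reversed, then with high probability $S(1)$ is not close.*

*Proof.* With high probability $m(0)=m_0+O(L^{-3})$, $x(0)=x_0+O(L^{-3})$, and $|S(0)\cap\xi^\mu|\le nL^{-10}$ for $\mu\ne0$. So the first line of (6) holds for $S(0)$. The proof of Lemma 2 is unchanged if we also condition on the cue.

Apply that lemma with $W=\emptyset$, $B_1=S(0)$ and $|A_1|=\lceil nL^{-2}/4\rceil$, optimizing $\lambda_1$. A set of wrongly firing neurons costs $(1+o(1))Lf(x_0)^2/(\kappa x_0)$ per neuron in the exponent, against entropy $L+O(\ln L)$. A set of missing ordinary neurons costs $\Omega(L)$ per neuron, against entropy $O(\ln L)$. Both surpluses are $\Omega(n/L)$ in total, which dominates $nL^{-3/2}$. Hence $|S(1)\triangle\xi^1|\le nL^{-2}$. Condition (8) holds by continuity, so Theorem 1 applies from time 1.

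For the converse, repeat the proof of Lemma 4 at $t=0$, with $\mathcal N_i=\{S_i(0)=0\}$. Given $\mathcal E_0$ or $\mathcal E_1$, this event has probability $1-O(a)$, independently of $Z_0$. There are no earlier thresholds, so the lower bound $\kappa\ge0.9$ and closeness of the cue are not needed. If $f(x_0)<\sqrt{\kappa x_0}$, more than $n$ neurons fire wrongly. If $f(x_0)>m_0$, then $m(1)=o(1)$. ∎

For cues made by erasure, where $x_0=m_0$, the boundary of the basin is $m_0=\theta$ for a constant threshold and $m_0=\kappa/g^2$ for inhibition. For the raised self-control $f(x)=(1+\epsilon)\sqrt{\kappa x}$ it is $m_0=(1+\epsilon)^2\kappa$, which approaches the best boundary that Theorem 3 allows.

Dilution enters (1) only through the prefactor. For fixed $c$, the normalized capacity is therefore

$$\alpha_c(c)/\alpha_c(1)=c\,[1+O(\ell)].$$

This proves the nearly linear deterioration reported in [6] for small $a$.

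We close with the dependence on the activity. Evaluating (1) at $u_p$ gives

$$
\Delta_p=\sqrt{\frac2L}\Big(u_p+\frac1{u_p}+O(u_p^{-3})\Big)\sim\sqrt{\frac{2\ln L}L},\qquad
\Delta_2-\Delta_1\sim\ln2\,\sqrt{\frac2{L\ln L}} .
$$

Both quantities dominate the error in (1), which has the order of $\Delta_p^2$. The slow approach to $1/(2aL)$ is thus a property of the network itself, and the advantage of activity control over a constant threshold is small but strict. For comparison, the static estimate of [5] corresponds to a deficit $2\sqrt{\ln L/L}$, whereas the coefficient proved here for sequences is $\sqrt2$.

These results are asymptotic in $a$, and they do not give the exact capacity at a moderate activity such as $a=0.1$. The upper bound concerns orbits started from a stored pattern. The self-control result needs the extra factor $1+O(\ell)$, and we have not treated the unmodified threshold of [6].

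---

[1] D. J. Willshaw, O. P. Buneman and H. C. Longuet-Higgins, Nature **222** (1969) 960.

[2] M. V. Tsodyks and M. V. Feigel'man, Europhys. Lett. **6** (1988) 101.

[3] E. Gardner, J. Phys. A **21** (1988) 257.

[4] H. Horner, D. Bormann, M. Frick, H. Kinzelbach and A. Schmidt, Z. Phys. B **76** (1989) 381.

[5] Y. Feng and N. Brunel, arXiv:2112.06711, Eqs. (14)–(15).

[6] K. Kitano and T. Aoyagi, arXiv:cond-mat/9805135.

[7] S. Amari, in *Neural and Synergetic Computers*, ed. H. Haken (Springer, 1988).

[8] A. Düring, A. C. C. Coolen and D. Sherrington, J. Phys. A **31** (1998) 8607.

[9] M. Kawamura and M. Okada, J. Phys. A **35** (2002) 253.

[10] M. Mishima, A. Sakata and K. Mimura, arXiv:2609.13987.

[11] C. M. Newman, Neural Networks **1** (1988) 223.

[12] J. Komlós and R. Paturi, Neural Networks **1** (1988) 239.

[13] V. Gripon, J. Heusel, M. Löwe and F. Vermet, arXiv:1512.08892.

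[14] M. Löwe and F. Vermet, arXiv:2603.26217.

[15] E. Bolthausen, Commun. Math. Phys. **325** (2014) 333.

[16] D. R. C. Dominguez and D. Bollé, Phys. Rev. Lett. **80** (1998) 2961.

[17] W. Feller, Trans. Amer. Math. Soc. **54** (1943) 361.
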